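\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\MWIS}{\textsc{MWIS}}
\newcommand{\wei}{\mathsf{w}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Approximating MWIS in polynomial time:\\ from few independent long holes to none}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Czyżewska, Masařík, Pilipczuk, and Rzążewski gave a quasipolynomial-time approximation scheme for \textsc{Max Weight Independent Set} (\MWIS) in graphs with no induced minor $sC_t$. We show that, at the price of a factor $1-\eps$, this problem reduces in \emph{polynomial} time to the case $s=1$. For every $s$ and every $t\leq 5$ this gives a polynomial-time approximation scheme (PTAS). For $t\geq 6$ it shows that the existence of a PTAS does not depend on $s$.

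The reduction is not specific to cycles. For every graph $H$, we obtain a randomized PTAS for \MWIS{} in $H$-induced-minor-free graphs, provided that a PTAS exists when any one component of $H$ is excluded. Our main tool is a polynomial-size list of induced subgraphs such that every weighted independent set is almost entirely contained in one of them, and is broken by it into small pieces. Such a list can be computed in every class that excludes an induced minor.
\end{abstract}

\section{Introduction}

An instance of \textsc{Max Weight Independent Set} (\MWIS) is a graph $G$ with nonnegative vertex weights $\wei$. The goal is to find a set of pairwise non-adjacent vertices of the largest total weight, which we denote by $\alpha(G,\wei)$. In general graphs the problem is hard to approximate within $n^{1-\eps}$~\cite{Hastad}, so one looks for graph classes in which good approximations can be found quickly.

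A graph $H$ is an \emph{induced minor} of $G$ if $G$ has disjoint connected vertex sets, one for each vertex of $H$, such that two of the sets are joined by an edge exactly when the corresponding vertices are adjacent in $H$. The sets form an \emph{induced minor model} of $H$. If there is no such model, then $G$ is \emph{$H$-induced-minor-free}. We write $H_1+H_2$ for the disjoint union of two graphs and $sH$ for the disjoint union of $s$ copies of $H$. Thus $G$ is $sC_t$-induced-minor-free when it has no $s$ disjoint and pairwise non-adjacent induced cycles of length at least $t$.

Dallard, Milanič, and Štorgel~\cite{DMS} asked, and Gartland and Lokshtanov~\cite{Gartland} conjectured, that \MWIS{} is polynomial-time solvable whenever a planar induced minor is excluded. This holds for $H=C_5$ by a theorem of Abrishami et al.~\cite{ACPRS}. Quasipolynomial-time algorithms are known for $H=C_t$~\cite{GLPPR} and, for the unweighted problem, in graphs without many pairwise non-adjacent minor models of a fixed planar graph~\cite{CRT}. However, Bonnet and Chang~\cite{BChard} refuted the conjecture, and the problem is \textsf{NP}-hard even for some trees $H$~\cite{CMPR}.

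Approximation has fared better. Bonnet, Czyżewska, Masařík, Pilipczuk, and Rzążewski~\cite{BCMPR} gave a quasipolynomial-time approximation scheme (QPTAS) for $H=sC_t$, with running time $n^{\Oh(\log^5 n/\eps^3)}$. Czyżewska et al.~\cite{CMPRR} extended it to disjoint unions of long thetas, and Bonnet and Chang~\cite{BCqptas} obtained a QPTAS for every $H$. Whether a polynomial-time approximation scheme (PTAS) exists was left open in~\cite{BChard}. The scheme of~\cite{BCMPR} is superpolynomial already in its first step, which guesses $\Omega(\log n)$ vertices of the solution in order to remove all vertices adjacent to a large part of it.

We show that the passage from one excluded cycle to many costs only polynomial time.

\begin{theorem}\label{thm:holes}
Let $s\geq 1$ and $t\geq 3$ be integers and let $\eps\in(0,1)$. There is a deterministic algorithm that, given a graph $G$, in polynomial time returns either:
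\begin{itemize}
\item an induced minor model of $sC_t$ in $G$, or
\item a list of $C_t$-induced-minor-free induced subgraphs of $G$ such that, for every weight function $\wei$, some $G'$ in the list satisfies $\alpha(G',\wei)\geq(1-\eps)\,\alpha(G,\wei)$.
\end{itemize}
\end{theorem}

Combined with the algorithm of~\cite{ACPRS}, this turns the QPTAS of~\cite{BCMPR} into a PTAS for $t\leq5$.

\begin{corollary}\label{cor:ptas}
For every $s\geq1$ and $t\in\{3,4,5\}$, \MWIS{} has a PTAS in $sC_t$-induced-minor-free graphs. For $t\geq6$, it has a PTAS in $sC_t$-induced-minor-free graphs if and only if it has one in $C_t$-induced-minor-free graphs.
\end{corollary}

We do not prove that a PTAS exists for $t\geq 6$. In that range Theorem~\ref{thm:holes} gives an approximation scheme that makes polynomially many calls to the exact quasipolynomial-time algorithm of~\cite{GLPPR}, so $s$ and $\eps$ affect the running time only through a polynomial factor.

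The authors of~\cite[Problem~2]{BCMPR} also asked whether efficient algorithms for two excluded induced minors $H_1$ and $H_2$ can always be combined into at least a QPTAS for $H_1+H_2$. A QPTAS now follows from~\cite{BCqptas}. We prove the polynomial-time version, with no assumption on the excluded graphs.

\begin{theorem}\label{thm:union}
Let $H=H_1+\dots+H_s$, and suppose that for each $i$, \MWIS{} has a PTAS in $H_i$-induced-minor-free graphs. Then \MWIS{} has a randomized PTAS in $H$-induced-minor-free graphs. It always returns a $(1-\eps)$-approximation and runs in expected polynomial time.
\end{theorem}

For example, Theorem~\ref{thm:union} applies whenever each component of $H$ is one of $C_5$~\cite{ACPRS}, $P_6$~\cite{GKPP}, $K_{2,q}$, the wheel $W_4$, or $K_5$ minus an edge~\cite{DMS}.

Both theorems follow from one structural statement. A \emph{distribution} on a set $Y\subseteq V(G)$ is a nonnegative function $\mu$ on $V(G)$ that vanishes outside $Y$ and sums to $1$. The \emph{mass} of a set $X$ is $\mu(X)=\sum_{v\in X}\mu(v)$. A component of a graph is \emph{nontrivial} if it has at least two vertices. We say that a set $C\subseteq V(G)$ \emph{$\eps$-fragments} $\mu$ if $\mu(C)\geq1-\eps$ and every nontrivial component of $G[C]$ has mass at most $\eps$.

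\begin{theorem}\label{thm:fragment}
Let $H$ be a graph and let $\eps\in(0,1)$. There is an algorithm that, given a graph $G$, in expected polynomial time returns either:
\begin{itemize}
\item an induced minor model of $H$ in $G$, or
\item a family $\cC$ of subsets of $V(G)$ such that every distribution on every independent set of $G$ is $\eps$-fragmented by some member of $\cC$.
\end{itemize}
For $H=sC_t$ the algorithm is deterministic.
\end{theorem}

As in~\cite{BCMPR}, the result extends to sparse induced subgraphs. For an integer $r$ and a \textsf{CMSO}$_2$ sentence $\psi$, the unweighted $(\tw\leq r,\psi)$-\MWIS{} problem asks for a largest induced subgraph that has treewidth at most $r$ and satisfies $\psi$. We call $\psi$ \emph{hereditary} if its models are closed under induced subgraphs and disjoint unions.

\begin{corollary}\label{cor:sparse}
Let $s\geq1$, $t\in\{3,4,5\}$, and $r\geq0$, and let $\psi$ be hereditary. The unweighted $(\tw\leq r,\psi)$-\MWIS{} problem has a PTAS in $sC_t$-induced-minor-free graphs.
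\end{corollary}

\paragraph{Earlier ideas.}
The plan of removing heavy vertices and then deleting a light separator is that of Chudnovsky et al.~\cite{CPPT}. Bonnet and Chang~\cite{BCqptas} used the separators of Korhonen and Lokshtanov~\cite{KL} to approximate \MWIS. Theorem~\ref{thm:fragment} is an approximate analogue of the results of Farber~\cite{Farber} and Balas and Yu~\cite{BY} that graphs without a large induced matching have polynomially many maximal independent sets. As in that setting, we grow a forbidden subgraph while keeping a hard-to-describe part of the solution outside its neighborhood. Lemma~\ref{lem:pins} is a variant of the $\eps$-net argument~\cite{HW}. Lemma~\ref{lem:learn} is an application of multiplicative weights~\cite{AHK} in the style of~\cite{TTV}. The notion of coherence is adapted from~\cite{CSSS}.

\section{Preliminaries}\label{sec:prelim}

The input graph $G$ has $n$ vertices, and $[k]=\{1,\dots,k\}$. The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$. For an independent set $U$ we put $N(U)=\bigcup_{u\in U}N(u)$. Two sets $A,B$ are \emph{anticomplete} if no edge has one end in $A$ and the other in $B$. We do \emph{not} require them to be disjoint, so $\{v\}$ is anticomplete to itself.

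For a distribution $\mu$ and a set $Y$ of positive mass, $\mu|_Y$ is $\mu$ conditioned on $Y$. Inequalities between distributions are pointwise. A set $W$ is \emph{$\theta$-light for $\mu$} if $\mu(N(v))\leq\theta$ for all $v\in W$. A union of $\theta$-light sets is $\theta$-light. If $\mu$ is a distribution on an independent set $I$, then every subset of $I$ is $0$-light for $\mu$.

In this section and the next, the graph $H$ is fixed, and all constants may depend on it. Numerical parameters of algorithms are taken to be rational. Every algorithm may stop early by returning an induced minor model of $H$ in $G$; we do not repeat this in the statements. ``Polynomial time'' means expected polynomial time in general, and deterministic polynomial time if $H=sC_t$.

We use two known separator theorems.

\begin{theorem}[Korhonen, Lokshtanov {\cite[Theorem~1.1]{KL}}]\label{thm:KL}
For every graph $F$ there is a randomized polynomial-time algorithm that, given a graph $G$ with $m\geq1$ edges, returns either an induced minor model of $F$, or a set $S$ of $\Oh_F(\sqrt m)$ vertices such that every component of $G-S$ has at most $\frac23|V(G)|$ vertices.
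\end{theorem}

Both outcomes can be verified, so we may assume that this algorithm never errs. It is our only use of randomness.

\begin{theorem}[Czyżewska et al.\ {\cite[Theorem~1.7]{CMPRR}}]\label{thm:dom}
For all $s,t$ there is a polynomial-time algorithm that, given a vertex-weighted graph $G$, returns either an induced minor model of $sC_t$, or a set $Y$ of $\Oh_{s,t}(1)$ vertices such that every component of $G-\bigcup_{y\in Y}N[y]$ has at most half of the total weight.
\end{theorem}

They allow us to fragment a \emph{known} distribution, provided that it is sparse.

\begin{lemma}\label{lem:sparse}
For every $\eps\in(0,1)$ there are $\tau\in(0,\eps]$ and a polynomial-time algorithm that does the following. Given a rational distribution $x$ on $V(G)$ such that $Q=\{v: x(N(v))>\tau\}$ satisfies $x(Q)\leq\tau$, it returns a set that $\eps$-fragments $x$.
\end{lemma}

\begin{proof}
We choose $\tau$ sufficiently small in terms of $H$ and $\eps$. First delete $Q$. A vertex $v$ in a nontrivial component of $G-Q$ has a neighbor outside $Q$. Hence $x(v)\leq\tau$ and $x(N[v])\leq2\tau$.

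Let $D$ be a nontrivial component of the current graph with $x(D)>\eps$. We show how to find $S\subseteq D$ with $x(S)=\Oh_H(\sqrt\tau)$ such that all components of $G[D]-S$ have mass at most $\frac34x(D)$. For $H=sC_t$ this follows from Theorem~\ref{thm:dom} applied to $G[D]$.

For general $H$, let $q=\lceil n/\tau\rceil$. Build $G'$ from $G[D]$ by replacing each vertex $v$ with a clique of $\lfloor q\,x(v)\rfloor+1$ copies, and making copies of adjacent vertices adjacent. The graph $G'$ has at most $q(x(D)+\tau)\leq 2q$ vertices and maximum degree at most $3q\tau$, so it has at most $3q^2\tau$ edges. Apply Theorem~\ref{thm:KL} to $G'$, with $F$ obtained from $H$ by subdividing every edge once.

Suppose we get a model of $F$. We turn it into a model of $H$ by a standard argument (compare~\cite{Lee}). Projecting the model to $G$ gives connected sets $B_a$ for $a\in V(H)\cup E(H)$. Sets of non-adjacent vertices of $F$ are disjoint and anticomplete, and $B_a\cup B_{ab}\cup B_b$ is connected for every $ab\in E(H)$. For each such edge, take a shortest path from $B_a$ to $B_b$ in this union and add its interior, which lies in $B_{ab}$, to $B_a$. The result is an induced minor model of $H$ in $G$.

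Otherwise we get a separator $S'$ of size $\Oh_H(q\sqrt\tau)$. Let $S$ consist of the vertices all of whose copies are in $S'$. Then $x(S)\leq|S'|/q=\Oh_H(\sqrt\tau)$. The surviving copies of a component $D'$ of $G[D]-S$ lie in one component of $G'-S'$. Hence, for small $\tau$,
\[
x(D')\leq\tfrac23(x(D)+\tau)+|S'|/q\leq\tfrac34x(D).
\]

We delete $S$ and repeat. The recursion has depth $\Oh(1+\log(1/\eps))$, with at most $1/\eps$ calls at each depth. For small $\tau$ the total deleted mass is at most $\eps$, and we return the remaining vertices.
\end{proof}

Let $h=|V(H)|+|E(H)|+2$, and let $S_h$ be obtained from $K_{h,h}$ by subdividing every edge once. It contains, as an induced subgraph, the graph $H$ with every edge subdivided three times. So an induced copy of $S_h$ gives an induced minor model of $H$, and we can search for such a copy by brute force. \emph{Until the end of Section~\ref{sec:fragment} we assume that $G$ has no induced $S_h$.}

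\begin{lemma}\label{lem:pins}
For every $\theta\in(0,1)$ there is an integer $d$ with the following property. Let $\mu$ be a distribution on an independent set $I$, and let $A_1,\dots,A_d\subseteq V(G)$ be pairwise anticomplete. Then there are $i\in[d]$ and $U\subseteq I$ with $|U|\leq d$ such that $A_i\setminus N(U)$ is $\theta$-light for $\mu$.
\end{lemma}

\begin{proof}
By the Kővári--Sós--Turán theorem~\cite{KST}, there is $k\geq3$ such that every graph on $[k]$ with at least $\theta^2\binom k2$ edges has $K_{h,h}$ as a subgraph. Put $d=\binom k2$ and index the sets by the pairs $e\subseteq[k]$. Suppose that the conclusion fails.

Draw $u_1,\dots,u_k$ independently from $\mu$. For each pair $e$, choose $v_e\in A_e$ that has no neighbor in $\{u_j:j\notin e\}$ and satisfies $\mu(N(v_e))>\theta$. We let this choice depend only on $(u_j)_{j\notin e}$. Call $e=\{i,j\}$ \emph{realized} if $v_e$ is adjacent to both $u_i$ and $u_j$. This has probability more than $\theta^2$. So for some outcome the realized pairs contain a copy of $K_{h,h}$.

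Consider the vertices $u_i$ and $v_e$ for the vertices $i$ and edges $e$ of this copy. The $u_i$ are pairwise non-adjacent, so are the $v_e$, and $u_i$ is adjacent to $v_e$ exactly when $i\in e$. Since $h\geq2$, these adjacencies force all the vertices to be distinct. They induce $S_h$, a contradiction.
\end{proof}

\section{Fragmenting independent sets: Proof of Theorem~\ref{thm:fragment}}\label{sec:fragment}

\paragraph{Strategy.}
We build families $\cF_0\subseteq\cF_1\subseteq\cdots$ of vertex sets, each of polynomial size. The main step is to show that, for some constant $\ell$, every distribution $\mu$ on an independent set gives constant mass to two anticomplete members of $\cF_\ell$.

Suppose that $\mu$ is a counterexample. We cut its support into blocks that are easy to describe and sample a constant number of them. The sample is simple enough that some vertex almost avoids it while being adjacent to a constant fraction of $\mu$. At the same time, it is complicated enough to contain a counterexample for a smaller $\ell$. Repeating this step a bounded number of times produces an induced $S_h$.

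\subsection{Learning a distribution}

The first lemma fragments an \emph{unknown} distribution $\mu$ by guessing only $\Oh(\log n)$ bits. It needs a light set $W$ that fractionally dominates the vertices with heavy neighborhoods.

\begin{lemma}\label{lem:learn}
For every $\eps\in(0,1)$ there is $\gamma\in(0,1)$ such that for every $\delta\in(0,1]$ there is a polynomial-time algorithm that, given $X,W\subseteq V(G)$, returns a list of vertex sets with the following property. Let $\mu$ be a distribution on $X$, and let $\sigma$ be a distribution on $W$ or the zero function. Suppose that:
\begin{itemize}
\item $W$ is $\gamma\delta$-light for $\mu$, and
\item every $v\in X$ with $\mu(N(v))>\gamma$ satisfies $\sigma(N(v))>\delta$.
\end{itemize}
Then some set in the list $\eps$-fragments $\mu$.
\end{lemma}

\begin{proof}
Let $\tau$ be given by Lemma~\ref{lem:sparse} for $\eps/4$, and put $\gamma=\tau^2/6$ and $\kappa=\gamma\delta$. We may assume that $X\neq\emptyset$. The algorithm keeps a distribution $x$ on $X$, initially uniform. To \emph{boost} a set $T$ is to multiply $x$ by $1+\kappa$ on $T$ and renormalize. One round proceeds as follows.
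\begin{enumerate}
\item If some $w\in W$ has $x(N(w))>2\gamma\delta$, boost $V(G)\setminus N(w)$.
\item Otherwise, let $Q=\{v:x(N(v))>\tau\}$. If $x(Q)>\tau$, boost $V(G)\setminus Q$.
\item Otherwise, use Lemma~\ref{lem:sparse} to find a set $C$ that $(\eps/4)$-fragments $x$, and add it to the list. Merge the nontrivial components of $G[C]$ greedily into at most $4/\eps+1$ groups, each of $x$-mass at most $\eps/2$. Branch on boosting one of the groups or the set $V(G)\setminus C$.
\end{enumerate}
Each branch stops after $\lfloor2\kappa^{-2}\ln n\rfloor+1$ rounds. The branching is bounded by a constant, so the running time is polynomial.

Suppose that no listed set $\eps$-fragments $\mu$. We claim that in every round some branch boosts a set $T$ with $\mu(T)\geq x(T)+\kappa$. In Step~1 this holds because $\mu(N(w))\leq\gamma\delta$. In Step~3, one of the candidate sets has $\mu$-mass more than $\eps$, while all of them have $x$-mass at most $\eps/2$. In Step~2 we have
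\[
\sum_v x(v)\,\sigma(N(v))=\sum_w\sigma(w)\,x(N(w))\leq2\gamma\delta.
\]
So the vertices $v\in X$ with $\mu(N(v))>\gamma$ have total $x$-mass at most $2\gamma$. Therefore
\[
\tau\mu(Q)\leq\sum_v\mu(v)\,x(N(v))=\sum_v x(v)\,\mu(N(v))\leq3\gamma,
\]
and $\mu(Q)\leq\tau/2\leq x(Q)-\kappa$. This proves the claim.

The relative entropy $\sum_v\mu(v)\ln(\mu(v)/x(v))$ is nonnegative and initially at most $\ln n$. Boosting a set $T$ as in the claim decreases it by
\[
\mu(T)\ln(1+\kappa)-\ln(1+\kappa x(T))\geq\mu(T)(\kappa-\kappa^2/2)-\kappa x(T)\geq\kappa^2/2.
\]
This cannot happen in all rounds of a branch, a contradiction.
\end{proof}

\subsection{Levels and coherence}

From now on, $\gamma$ is the constant of Lemma~\ref{lem:learn} for precision $1/6$. It depends only on $H$. Let $\cF_0$ consist of $\emptyset$, $V(G)$, and the sets $\{v\}$ and $N(v)$ for $v\in V(G)$. The family $\cF_{\ell+1}$ contains the following sets.
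\begin{itemize}
\item The sets $A\cup B$, $A\cap B$, and $A\setminus B$ for all $A,B\in\cF_\ell$.
\item For all $X,W\in\cF_\ell$ and $\delta\in\{1,\frac12,\dots,\frac1{\ell+1}\}$, run Lemma~\ref{lem:learn} with precision $1/6$. For each listed set $C$, order the components of $G[C]$ arbitrarily, and include the union of every prefix and of every suffix of this order.
\end{itemize}
Clearly $\cF_\ell\subseteq\cF_{\ell+1}$. For fixed $\ell$, the family $\cF_\ell$ has polynomial size and is computed in polynomial time.

A distribution $\mu$ is \emph{$(\beta,\ell)$-coherent} if there are no anticomplete $A,B\in\cF_\ell$ with $\mu(A),\mu(B)\geq\beta$. This property is preserved when $\beta$ increases or $\ell$ decreases. If $\mu$ is $(\beta,\ell)$-coherent, then every distribution $\nu\leq a\mu$ is $(a\beta,\ell)$-coherent.

Fix an independent set $I$. None of the constants below depends on $G$ or $I$.

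\begin{lemma}\label{lem:avoid}
Let $X,W\in\cF_\ell$ and $\delta\in\{1,\frac12,\dots,\frac1{\ell+1}\}$. Let $\mu$ be a $(\frac14,\ell+1)$-coherent distribution on $X$ such that $W$ is $\gamma\delta$-light for $\mu$. Let $\sigma$ be a distribution on $W$ or the zero function. Then some $z\in X$ satisfies $\mu(N(z))>\gamma$ and $\sigma(N(z))\leq\delta$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:learn}, one of the sets $C$ used to define $\cF_{\ell+1}$ must $\frac16$-fragment $\mu$. In the chosen order of components of $G[C]$ there is a component $D$ such that the prefix ending with $D$ and the suffix starting with $D$ both have mass at least $\mu(C)/2\geq\frac5{12}$. If $D$ is a single vertex, these two sets are anticomplete. If not, we remove $D$ from the suffix, which keeps mass at least $\frac5{12}-\frac16=\frac14$. Either way we contradict coherence.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
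For all $\theta,\beta\in(0,1)$ there are $\beta'>0$ and an integer $c'$ such that, for every $\ell$ and all distributions $\mu,\nu$ on $I$, one of the following holds:
\begin{itemize}
\item some $W\in\cF_{\ell+c'}$ is $\theta$-light for $\mu$ and satisfies $\nu(W)\geq\beta'$; or
\item there is a set $Y$ with $\nu(Y)\geq\beta'$ such that $\nu|_Y$ is $(\beta,\ell)$-coherent.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d$ be given by Lemma~\ref{lem:pins} for $\theta$, and put $\beta'=\beta^d$ and $c'=2d$. Assume that the second outcome fails. Start with $Y_0=V(G)$. For $i=1,\dots,d$, given $Y_{i-1}$ with $\nu(Y_{i-1})\geq\beta^{i-1}$, take anticomplete $A,B\in\cF_\ell$ witnessing that $\nu|_{Y_{i-1}}$ is not $(\beta,\ell)$-coherent. Put $A_i=A\cap Y_{i-1}$ and $Y_i=B\cap Y_{i-1}$. Both sets belong to $\cF_{\ell+i}$ and have $\nu$-mass at least $\beta^i$.

The sets $A_1,\dots,A_d$ are pairwise anticomplete. Lemma~\ref{lem:pins} gives a set $W=A_i\setminus N(U)\in\cF_{\ell+2d}$ that is $\theta$-light for $\mu$. Since $N(U)$ is disjoint from $I$, we have $\nu(W)=\nu(A_i)\geq\beta'$.
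\end{proof}

\subsection{Sampling a coherent distribution}

The next lemma is the step that we will iterate. It is important that $D$ does not depend on $R$, and that $\gamma$ does not depend on $\eta$.

\begin{lemma}\label{lem:descent}
Let $\eta\leq\frac12$ be the inverse of a positive integer. There is an integer $D\geq1$, and for every integer $R\geq1$ there is an integer $c$, such that the following holds for all $\ell$. Let $\mu$ be an $(\eta/4,\ell+c)$-coherent distribution on $I$. Then there are disjoint subsets of $I$ of positive mass, called \emph{blocks}, whose union $U$ satisfies $\mu(U)\geq1-\eta$, with the following properties.
\begin{enumerate}
\item[(a)] Let $X\in\cF_\ell$ with $\mu(X)\geq\frac12$, and let $\sigma$ be a distribution on the union of at most $R$ blocks. Then some $z\in X$ satisfies $\mu(N(z))>\gamma\mu(X)$ and $\sigma(N(z))\leq\eta$.
\item[(b)] Draw blocks $B_1,\dots,B_R$ independently, taking a block $B$ with probability $\mu(B)/\mu(U)$, and put $\sigma=\frac1R\sum_{b}\mu|_{B_b}$. With probability at least $1-\eta$ this sample is \emph{good}, which means that its blocks are distinct and that every set $Y$ with $\sigma(Y)\geq\eta$ has a subset $Y'$ such that $\sigma(Y')\geq1/D$ and $\sigma|_{Y'}$ is $(\eta/4,\ell)$-coherent.
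\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=\gamma\eta/2$, and let $\beta',c'$ be given by Lemma~\ref{lem:dichotomy} for $\theta$ and $\beta=\eta/4$. Set
\[
D=\lceil1/(\eta\beta')\rceil,\qquad g=4D/\eta,\qquad q=2R^2/\eta,\qquad c=c'+gq+1.
\]
Let $\cL$ be the family of members of $\cF_{\ell+c'}$ that are $\theta$-light for $\mu$. It contains $\{u\}$ for every $u\in I$.

Cover the support of $\mu$ greedily. In each step, choose the member of $\cL$ that covers the largest uncovered mass, and call the newly covered part of the support a \emph{piece}. The masses of the pieces do not increase. Merge consecutive pieces into groups $T_1,T_2,\dots$ of $g$ pieces each, where the last group may have fewer. Then $\mu(T_j)\leq1/j$. By the greedy choice, no member of $\cL$ covers more mass in $T_j$ than the first piece of $T_j$ does. Hence
\begin{equation}\label{eq:greedy}
\mu(L\cap T_j)\leq\mu(T_{j-1})/g\qquad\text{for all $L\in\cL$ and $j\geq2$.}
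\end{equation}
The blocks are the groups $T_j$ with $j>q$.

Any $q$ groups are covered by at most $gq$ members of $\cL$, and so by a single set $W\in\cF_{\ell+c-1}$ that is $\theta$-light for $\mu$. Every such set has $\mu(W)<\eta$. Indeed, otherwise $\mu|_W$ is $(\frac14,\ell+c)$-coherent and $W$ is $\gamma$-light for $\mu|_W$. This contradicts Lemma~\ref{lem:avoid}, applied with $W$ and $\emptyset$ in the roles of $X$ and $W$. In particular the first $q$ groups have total mass less than $\eta$, so $\mu(U)\geq1-\eta$.

For (a), cover the at most $R\leq q$ given blocks by such a set $W$. It is $\gamma\eta$-light for $\mu|_X$, and $\mu|_X$ is $(\frac14,\ell+c)$-coherent. As $c\geq1/\eta$, Lemma~\ref{lem:avoid} applies to $\mu|_X$ with $\delta=\eta$ and gives $z$.

For (b), each block is drawn with probability at most $2/q$. So a block repeats with probability at most $R^2/q=\eta/2$. By~\eqref{eq:greedy},
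\[
\EE\max_{L\in\cL}\sigma(L)\leq\EE\max_{L\in\cL}\mu|_{B_1}(L)=\frac1{\mu(U)}\sum_{j>q}\max_{L\in\cL}\mu(L\cap T_j)\leq\frac2g.
\]
By Markov's inequality, with probability at least $1-\eta/2$ all $L\in\cL$ have $\sigma(L)<1/D\leq\eta\beta'$. In that case, if $\sigma(Y)\geq\eta$, then the first outcome of Lemma~\ref{lem:dichotomy} fails for $\mu$ and $\nu=\sigma|_Y$. The second outcome gives the required set $Y'$, with $\sigma(Y')\geq\eta\beta'\geq1/D$.
\end{proof}

In the setting of (b), for a fixed set $Y$, the value $\sigma(Y)$ is an average of $R$ independent random variables with values in $[0,1]$ and mean $\mu|_U(Y)$. In particular,
\begin{equation}\label{eq:mean}
|\EE\,\sigma(Y)-\mu(Y)|\leq\eta\qquad\text{and}\qquad\EE\,\sigma(Y)\leq2\mu(Y).
\end{equation}

\subsection{Building a subdivided biclique}

The \emph{private neighborhoods} of vertices $z_1,\dots,z_M$ are the disjoint sets $P_j=N(z_j)\setminus\bigcup_{i\neq j}N(z_i)$. A distribution is \emph{$M$-spread} if there are $M$ pairwise non-adjacent vertices whose private neighborhoods all have mass $1/M$. Such vertices will form one side of $S_h$.

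\begin{lemma}\label{lem:spread}
For all integers $M\geq1$ and $\ell\geq0$ and every $\beta>0$ there are $\beta_0\in(0,1)$ and $\ell_0$ with the following property. If some distribution on $I$ is $(\beta_0,\ell_0)$-coherent, then some $M$-spread distribution on $I$ is $(\beta,\ell)$-coherent.
\end{lemma}

\begin{proof}
Put $k=\lceil1536M/\gamma^2\rceil$. Choose $p$ and then $\eta$, both inverses of positive integers, so that
\[
p\leq\frac{\gamma}{40k}\qquad\text{and}\qquad\eta\leq\min\Big\{\frac{p^2}{4k},\frac{\beta p\gamma}4\Big\}.
\]
Let $D$ be given by Lemma~\ref{lem:descent} for $\eta$. Put $R=(6D)^{k+1}/p$, and let $c$ be the corresponding constant. Define $\beta_0=\eta/4$ and $\ell_i=\ell+2k+(k-i)c$ for $0\leq i\leq k$. Let $\mu_0$ be a $(\beta_0,\ell_0)$-coherent distribution on $I$.

\paragraph{A random descent.}
We define random functions $\mu_1,\dots,\mu_k$. Each $\mu_i$ is either zero or an $(\eta/4,\ell_i)$-coherent distribution on $I$. If $\mu_{i-1}=0$, we put $\sigma_i=\mu_i=0$ and $B_{i,b}=\emptyset$ for all $b\in[R]$.

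Otherwise, take the blocks given by Lemma~\ref{lem:descent} for $\mu_{i-1}$ and level $\ell_i$. Draw a sample $B_{i,1},\dots,B_{i,R}$ as in (b), and let $\sigma_i$ be its average. If the sample is not good, put $\mu_i=0$. If it is good, apply its defining property repeatedly to the set of uncovered vertices. This gives disjoint sets $Y$ that cover all but $\eta$ of the mass of $\sigma_i$, such that $\sigma_i(Y)\geq1/D$ and $\sigma_i|_Y$ is $(\eta/4,\ell_i)$-coherent. Put $\mu_i=\sigma_i|_Y$ with probability $\sigma_i(Y)$, and $\mu_i=0$ with the remaining probability. In step $i$ we let the choice of blocks depend only on $\mu_{i-1}$, and the choice of the sets $Y$ only on $\sigma_i$.

Thus $\mu_i\leq D\sigma_i$, and the expectation of $\mu_i$, given the process up to the $i$-th sample, is at most $\sigma_i$. If $\mu_{i-1}\neq0$, then $\mu_i=0$ with probability at most $2\eta$. Together with~\eqref{eq:mean}, this shows that every random set $Z$ determined by the process up to the $i$-th sample satisfies
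\begin{equation}\label{eq:transport}
|\EE\,\mu_j(Z)-\EE\,\sigma_i(Z)|\leq3k\eta\qquad\text{for all $j\geq i$.}
\end{equation}

\paragraph{Choosing the vertices.}
We now choose vertices $z_i$ along the descent. They have no influence on it. Call the first $pR$ blocks of each sample \emph{special} and the others \emph{ordinary}. Let $X_i\in\cF_{2k}$ be obtained from $V(G)$ by removing $N[z_j]$ for all $z_j$ chosen before step $i$.

If $\mu_{i-1}(X_i)\geq\frac12$, apply Lemma~\ref{lem:descent}(a) to $X_i$ and to the average of $\mu_{i-1}|_{B_{i,b}}$ over the ordinary blocks. Let $z_i\in X_i$ be the resulting vertex, chosen without looking at the special blocks of step $i$, and put $N_i=N(z_i)$. Otherwise $z_i$ is undefined and $N_i=\emptyset$. The chosen vertices are distinct and pairwise non-adjacent. They lie outside $I$, since they have neighbors in $I$. Let $P_i=N_i\setminus\bigcup_{j\neq i}N_j$. We estimate the first two moments of $\mu_k(P_i)$.

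\paragraph{First moment.}
We always have $\sigma_i(N_i)\leq p+\eta$. As $4k\eta\leq p^2$, inequality~\eqref{eq:transport} gives $\EE\,\mu_j(N_i)\leq2p$ for $j\geq i$. If $z_i$ is undefined, then $\mu_{i-1}=0$ or $\sum_{j<i}\mu_{i-1}(N_j)>\frac12$. This has probability at most $2k\eta+4kp\leq\frac12$.

If $z_i$ is defined, then $\mu_{i-1}(N_i)>\gamma/2$. Given the first $i-1$ steps, the special blocks of step $i$ are independent of $z_i$. Hence $\EE\,\sigma_i(N_i)\geq\frac12p(\gamma/2-\eta)$ by~\eqref{eq:mean}, and $\EE\,\mu_k(N_i)\geq p\gamma/4-p^2$ by~\eqref{eq:transport}.

For $i<j$, the ordinary blocks of step $j$ contribute at most $\eta$ to $\sigma_j(N_i\cap N_j)$. By~\eqref{eq:mean}, the special ones contribute at most $2p\,\EE\,\mu_{j-1}(N_i)\leq4p^2$ in expectation. So $\EE\,\mu_k(N_i\cap N_j)\leq5p^2$ by~\eqref{eq:transport}. Altogether,
\begin{equation}\label{eq:first}
\EE\,\mu_k(P_i)\geq p\gamma/4-5kp^2\geq p\gamma/8.
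\end{equation}

\paragraph{Second moment.}
Fix $i$ and put $a_b=\mu_k(B_{i,b})$ for $b\in[R]$. Then $\sum_ba_b\leq1$, because $\mu_k=0$ if a block repeats. The descent ignores the order within a sample, so the law of $(a_1,\dots,a_R)$ is invariant under permutations. In particular $\EE[a_1a_2]\leq1/(R(R-1))$.

To bound $\EE[a_1^2]$, write $B=B_{i,1}$ and $m_j=\EE[\mu_j(B)^2]$ for $j\geq i$. We have $m_i\leq D^2/R^2$. For $j>i$, the two bounds on $\mu_j$ in terms of $\sigma_j$ give
\[
m_j\leq D\,\EE[\sigma_j(B)\mu_j(B)]\leq D\,\EE[\sigma_j(B)^2].
\]
Condition on the first $j-1$ steps and put $y=\mu_{j-1}(B)$. Then $\sigma_j(B)$ has mean at most $2y$ and variance at most $2y/R$. So its second moment is at most $4y^2+2y/R\leq5y^2+R^{-2}$. Thus $m_j\leq D(5m_{j-1}+R^{-2})$, and by induction
\[
\EE[a_1^2]=m_k\leq(6D)^{k+1}/R^2=p/R.
\]
The sum $A=\sum_{b\leq pR}a_b$ over the special blocks therefore satisfies
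\[
\EE[A^2]=pR\,\EE[a_1^2]+pR(pR-1)\,\EE[a_1a_2]\leq2p^2.
\]
Let $N_i'$ be the part of $N_i$ outside the special blocks of step $i$. Then $\sigma_i(N_i')\leq\eta$, so $\EE[\mu_k(N_i')^2]\leq\EE\,\mu_k(N_i')\leq p^2$ by~\eqref{eq:transport}. Since $\mu_k(P_i)\leq A+\mu_k(N_i')$, we get
\begin{equation}\label{eq:second}
\EE[\mu_k(P_i)^2]\leq6p^2.
\end{equation}

\paragraph{Selecting an outcome.}
By~\eqref{eq:first}, \eqref{eq:second}, and the Paley--Zygmund inequality, $\mu_k(P_i)\geq p\gamma/16$ holds with probability at least $\frac14(p\gamma/8)^2/(6p^2)=\gamma^2/1536$. By the choice of $k$, in some outcome it holds for $M$ indices $i$. Let $\nu$ be the average of $\mu_k|_{P_i}$ over these indices. Then $\nu$ is $M$-spread and $\nu\leq\frac{16}{p\gamma}\mu_k$. Since $\frac{16}{p\gamma}\cdot\frac\eta4\leq\beta$, the distribution $\nu$ is $(\beta,\ell)$-coherent.
\end{proof}

The next lemma constructs the other side of $S_h$.

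\begin{lemma}\label{lem:biclique}
There are integers $M,\ell$ and a real $\beta>0$ such that no $M$-spread distribution on $I$ is $(\beta,\ell)$-coherent.
\end{lemma}

\begin{proof}
Let $\eta\leq\gamma/5$ be the inverse of a positive integer, and let $D$ be given by Lemma~\ref{lem:descent}. Put $M=h(3D)^h/\eta$ and $R=M^3/\eta^2$, and let $c$ be the corresponding constant. Define $\ell_i=2M+h(M+1)+(h-i)c$ for $0\leq i\leq h$. We take $\ell=\ell_0$ and $\beta=\eta/4$.

Suppose that $\mu_0$ is a $(\beta,\ell)$-coherent $M$-spread distribution on $I$, with vertices $z_1,\dots,z_M$ and private neighborhoods $P_1,\dots,P_M$. For $i=0,\dots,h$ we construct a set $J_i\subseteq[M]$, vertices $y_1,\dots,y_i$, vertices $u_{g,j}\in I$ for $g\in[i]$ and $j\in J_i$, and a distribution $\mu_i$ on $I$, such that:
\begin{enumerate}
\item the vertices $y_g$, $u_{g,j}$, $z_j$ with $g\in[i]$ and $j\in J_i$ are distinct, and the edges among them are exactly $y_gu_{g,j}$ and $u_{g,j}z_j$;
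\item $\mu_i$ is $(\eta/4,\ell_i)$-coherent, and its support lies in $\bigcup_{j\in J_i}P_j\setminus\bigcup_{g\in[i]}N(y_g)$;
\item $\mu_i(P_j)\leq(3D)^i/M$ for all $j$.
\end{enumerate}
The bound in the last condition is at most $\eta/h$, so $|J_h|\geq h$. The first condition for $i=h$ then gives an induced $S_h$, which is a contradiction.

For $i=0$, take $J_0=[M]$. Suppose that the objects are constructed for some $i<h$. Let $X$ be the set of vertices of $\bigcup_{j\in J_i}P_j$ that are adjacent to none of the current vertices $y_g$ and $u_{g,j}$. Each $P_j$ belongs to $\cF_M$, so $X\in\cF_{2M+h(M+1)}$. Since $I$ is independent, $\mu_i(X)=1$.

Apply Lemma~\ref{lem:descent} to $\mu_i$ and level $\ell_{i+1}$, and draw a sample with average $\sigma$. By Chebyshev's inequality and the union bound, with probability at least $1-M^3/(4R\eta^2)=3/4$ we have
\begin{equation}\label{eq:close}
|\sigma(P_j)-\EE\,\sigma(P_j)|\leq\eta/M\qquad\text{for all $j\in[M]$.}
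\end{equation}
Fix a good sample that satisfies~\eqref{eq:close}. Part (a) of the lemma gives $y_{i+1}\in X$ with $\mu_i(N(y_{i+1}))>\gamma$ and $\sigma(N(y_{i+1}))\leq\eta$. Let $j_0$ be the index with $y_{i+1}\in P_{j_0}$. Let $J_{i+1}$ consist of those $j\in J_i\setminus\{j_0\}$ for which $y_{i+1}$ has a neighbor in $P_j$ that lies in the support of $\mu_i$. Call this neighbor $u_{i+1,j}$.

The vertex $y_{i+1}$ is adjacent to no earlier $y_g$ or $u_{g,j}$, and to no $z_j$ with $j\neq j_0$. The vertex $u_{i+1,j}$ belongs to $I$, is adjacent to no earlier $y_g$, and among $z_1,\dots,z_M$ is adjacent only to $z_j$. These vertices are also new. Indeed, $y_{i+1}$ lies in $P_{j_0}$, unlike the $z_j$, and has a neighbor in the support of $\mu_i$, unlike the earlier $y_g$ and the vertices of $I$. Each $u_{i+1,j}$ is adjacent to $y_{i+1}$, unlike all retained older vertices. So the first condition holds.

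The union of the sets $P_j$ with $j\in J_{i+1}$ has $\mu_i$-mass at least $\gamma-\mu_i(P_{j_0})\geq\gamma-\eta$. By~\eqref{eq:mean} and~\eqref{eq:close}, its $\sigma$-mass is at least $\gamma-3\eta$. Removing $N(y_{i+1})$ from it leaves a set $Y$ with $\sigma(Y)\geq\gamma-4\eta\geq\eta$. As the sample is good, there is $Y'\subseteq Y$ such that $\mu_{i+1}=\sigma|_{Y'}$ is $(\eta/4,\ell_{i+1})$-coherent and $\mu_{i+1}\leq D\sigma$. The support of $\sigma$ lies in that of $\mu_i$, so the second condition holds. Finally,
\[
\mu_{i+1}(P_j)\leq D\big(2\mu_i(P_j)+\eta/M\big)\leq(3D)^{i+1}/M,
\]
which is the third condition.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:fragment}]
By Lemmas~\ref{lem:spread} and~\ref{lem:biclique}, there are $\beta_0$ and $\ell_0$, depending only on $H$, such that no distribution on an independent set of $G$ is $(\beta_0,\ell_0)$-coherent. Let $\gamma'$ be the constant of Lemma~\ref{lem:learn} for precision $\eps/2$. Let $\beta',c'$ be given by Lemma~\ref{lem:dichotomy} for $\theta=\gamma'/2$ and $\beta=\beta_0$. Choose an integer $k$ with $(1-\beta')^k\leq\eps/2$.

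The algorithm first checks that $G$ has no induced $S_h$ and computes $\cF_{\ell_0+c'+k}$. For each $X$ in this family it runs Lemma~\ref{lem:learn} with precision $\eps/2$, $W=\emptyset$, and $\delta=1$. It returns the union $\cC$ of all the lists. This takes polynomial time, in the sense fixed in Section~\ref{sec:prelim}.

Let $\mu$ be a distribution on an independent set $I$. The second outcome of Lemma~\ref{lem:dichotomy} is impossible at level $\ell_0$. So for every distribution $\nu$ on $I$, some member of $\cF_{\ell_0+c'}$ is $\theta$-light for $\mu$ and has $\nu$-mass at least $\beta'$. Apply this at most $k$ times, each time to $\mu$ conditioned on the vertices not yet covered. The union of the sets obtained is a set $X\in\cF_{\ell_0+c'+k}$ that is $\theta$-light for $\mu$ and has $\mu(X)\geq1-\eps/2$.

The set $X$ is $\gamma'$-light for $\mu|_X$. By Lemma~\ref{lem:learn} with $\sigma=0$, some $C\in\cC$ must $(\eps/2)$-fragment $\mu|_X$. Since the mass outside $X$ is at most $\eps/2$, the set $C$ also $\eps$-fragments $\mu$.
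\end{proof}

\section{Approximating \MWIS: Proofs of Theorems~\ref{thm:holes} and~\ref{thm:union}}

In both proofs we may assume that $\alpha(G,\wei)>0$. We fix a maximum-weight independent set $I$, and let $\mu$ be the distribution on $I$ proportional to $\wei$. Then $\alpha(G[Y],\wei)\geq\mu(Y)\,\alpha(G,\wei)$ for every $Y\subseteq V(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Run Theorem~\ref{thm:fragment} with $H=sC_t$ and precision $\eps/s$. If it returns a model, we are done. Otherwise, for each $C\in\cC$, search every component of $G[C]$ for an induced cycle of length at least $t$. This takes time $n^{\Oh(t)}$; see~\cite[Section~2]{BCMPR}. If $s$ components contain such a cycle, return the resulting model of $sC_t$. If not, delete the components that do, and add the remaining graph to the list. It is $C_t$-induced-minor-free.

For any weight function $\wei$, some $C\in\cC$ must $(\eps/s)$-fragment $\mu$. We deleted at most $s-1$ components of $G[C]$, all of them nontrivial. So the remaining mass is at least $1-\eps/s-(s-1)\eps/s=1-\eps$.
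\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ptas}]
Apply Theorem~\ref{thm:holes} with precision $\eps/2$, compute a $(1-\eps/2)$-approximation in every listed graph, and return the heaviest solution. This turns a PTAS for $C_t$-induced-minor-free graphs into a PTAS for $sC_t$-induced-minor-free graphs. The converse holds because the former class is contained in the latter. For $t\leq5$, the listed graphs have no induced cycle of length at least five, and in such graphs \MWIS{} is solvable in polynomial time~\cite{ACPRS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Let $k=|V(H)|$ and $\eps'=\eps/(k+2)$, and compute the family $\cC$ of Theorem~\ref{thm:fragment} with precision $\eps'$. Consider every $C\in\cC$, every union $Z$ of at most $k$ components of $G[C]$, and every $i\in[s]$. Run the PTAS for $H_i$ with precision $\eps'$ on $G[C\setminus Z]$. Discard the run if it exceeds its time bound or does not return an independent subset of $C\setminus Z$. Otherwise, add to its output the set $Z_1$ of isolated vertices of $G[Z]$. Return the heaviest independent set found.

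Let $C\in\cC$ be a set that $\eps'$-fragments $\mu$. Choose the largest $i\in[s]$ such that $G[C]$ contains $H_1+\dots+H_{i-1}$ as an induced minor; for $i=1$ this is the empty graph. A model of this graph meets at most $k$ components of $G[C]$. Let $Z$ be their union. Then $G[C\setminus Z]$ is $H_i$-induced-minor-free, since otherwise we would contradict the choice of $i$ or find a model of $H$ in $G$. So the corresponding run is not discarded. As $\mu(C\setminus Z)+\mu(Z_1)\geq1-(k+1)\eps'$, it yields a solution of weight at least
\[
(1-\eps')\big(1-(k+1)\eps'\big)\,\alpha(G,\wei)\geq(1-\eps)\,\alpha(G,\wei).\qedhere
\]
\end{proof}

\section{PTAS for $(\tw\leq r,\psi)$-\MWIS: Proof of Corollary~\ref{cor:sparse}}

We use the reduction of~\cite[Section~4]{BCMPR}, which is based on the blob graphs of~\cite{GLPPR}. The input graph $G$ is $sC_5$-induced-minor-free. If the one-vertex graph does not satisfy $\psi$, the problem is trivial, so assume that it does.

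For an integer $c$, define a weighted graph $G_c$. Its vertices are the connected sets of at most $c$ vertices of $G$ that induce a graph of treewidth at most $r$ satisfying $\psi$. Two sets are adjacent if they intersect or are joined by an edge, and the weight of a set is its size. The following facts are proved in~\cite[Section~4]{BCMPR}.
\begin{itemize}
\item If $G$ is $sC_5$-induced-minor-free, then so is $G_c$.
\item The union of an independent set of $G_c$ is a solution to $(\tw\leq r,\psi)$-\MWIS, and its size is the weight of that independent set.
\item For some $c$ depending only on $r$ and $\eps$, the maximum weight of an independent set of $G_c$ is at least $1-\eps/2$ times the size of an optimum solution.
\end{itemize}
For this $c$, the graph $G_c$ can be constructed in polynomial time. Applying Corollary~\ref{cor:ptas} to it with precision $\eps/2$ proves Corollary~\ref{cor:sparse}.

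\section{Conclusion}

Theorem~\ref{thm:union} reduces the existence of a PTAS under an excluded induced minor to the case where the excluded graph is connected. For disjoint unions of cycles, this leaves one question that we have not resolved.

\begin{problem}
Does \MWIS{} have a PTAS in $C_t$-induced-minor-free graphs for every $t\geq6$?
\end{problem}

By Corollary~\ref{cor:ptas}, a positive answer would give a PTAS for all $s$ and $t$. Applying Theorem~\ref{thm:fragment} recursively does not suffice, because each level of recursion loses a constant fraction of the weight and multiplies the running time by a polynomial.

Our exponents also grow very quickly with $1/\eps$, since every level of the hierarchy $\cF_\ell$ raises the size of the family to a constant power.

\begin{problem}
Can the family in Theorem~\ref{thm:fragment} be chosen of size $n^{(1/\eps)^{\Oh_H(1)}}$?
\end{problem}

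\end{document}
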